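\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{The uniqueness of the Fano normal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The surface $F$ of lines on a cubic threefold $V$ gives a homologically trivial cycle $F-F^-$ in the intermediate Jacobian $JV$, and hence a normal function on the moduli space. Collino, Naranjo and Pirola proved that it has infinite order and suggested that the group of normal functions should be cyclic. We prove this up to torsion. Moreover, no dominant base change creates new normal functions, apart from sections of the family of intermediate Jacobians.

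We compute the first cohomology of any smooth variety dominating the moduli space, with coefficients in any irreducible representation of $Sp_{10}$ other than the trivial and the standard one. It vanishes except for the fifth fundamental representation, where it is spanned by the Fano normal function. This determines the rational Abel--Jacobi image of all algebraic cycles on all powers of a very general $JV$. It also gives a Johnson-type theorem for every finite index subgroup of the fundamental group of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Abel--Jacobi invariants that can be attached to a general cubic threefold.

Let $V\subset\bP^4$ be a smooth cubic and let $F\subset JV$ be its surface of lines, embedded in the intermediate Jacobian \cite{CG}. The component of the Abel--Jacobi class of $F-F^-$ along the primitive cohomology $P^5(JV)$ defines the \emph{Fano normal function} $\nu_F$ on the moduli stack $\cM$ of cubic threefolds. Collino, Naranjo and Pirola \cite{CNP} proved that $\nu_F$ is not torsion. By analogy with the Ceresa cycle, they suggested that the normal functions on $\cM$ form a cyclic group. We answer this question up to torsion, and we also treat multivalued normal functions, with arbitrary ramification.

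More precisely, call a family of smooth cubic threefolds \emph{dominant} if its base $B$ is smooth, irreducible and quasi-projective and $B\to\cM$ is dominant. Let $\bH$ be the variation of Hodge structure with fibre $H^1(JV,\bQ)$. A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_5\ge0)$ of $n$ defines an irreducible representation of $Sp_{10}$ and a variation $\bH_\lambda\subset\bH^{\otimes n}$. Up to Tate twists, these are the irreducible constituents of the cohomology of the powers of $V$, $F$ and $JV$. The fibre of $\bH_{(1^5)}$ is $P^5(JV)$. Our main result is:

\begin{thm}\label{main}
For every dominant family the following holds:
\begin{enumerate}
\item[a)] $H^1(B,\bH_\lambda)=0$ if $\lambda\neq 0,\ (1),\ (1^5)$.
\item[b)] $H^1(B,\bH_{(1^5)})$ has dimension one and is spanned by the class of $\nu_F$.
\item[c)] $H^1(B,\bH)$ is a pure Hodge structure of type $(1,1)$.
\end{enumerate}
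\end{thm}

The partitions $0$ and $(1)$ have to be excluded in a), because on a suitable $B$ one can create any number of invertible functions and of sections of the family of intermediate Jacobians. The theorem controls normal functions of all weights:

\begin{thm}\label{nf}
Let $\lambda\ne0$ and let $\bL$ be a lattice in a Tate twist of $\bH_\lambda$ of negative weight. The group of admissible normal functions for $\bL$ on $\cM$ is finite, except when $\lambda=(1^5)$ and the weight is $-1$. In that case it is finitely generated of rank one, and $\nu_F$ spans it over $\bQ$. The same is true over the base of any dominant family, if one leaves out the case $\lambda=(1)$ in weight $-1$.
\end{thm}

A cycle on a very general fibre is in general defined only over a ramified cover of $\cM$. Since such covers are allowed, we obtain a statement about individual varieties:

\begin{thm}\label{cycles}
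Let $V$ be very general and let $Y=(JV)^k$. With rational coefficients, the Abel--Jacobi class of every homologically trivial cycle on $Y$ is that of an algebraically trivial cycle plus the image of $F-F^-$ under a correspondence. The Abel--Jacobi image of the Griffiths group $\mathrm{Griff}^r(Y)_\bQ$ has dimension equal to the multiplicity of $P^5(JV)$ in $H^{2r-1}(Y)$. For $Y=JV$ it is the line spanned by $F-F^-$ if $r=3$, and it is zero otherwise.
\end{thm}

Here the Abel--Jacobi map on the Griffiths group is taken modulo the image of the algebraically trivial cycles. We make no claim about its kernel, which has infinite rank on the generic abelian fivefold \cite{Fa}.

There are two models for these results. Nori \cite[\S7.5]{N} used the infinitesimal invariants of Griffiths and Green \cite{G,Gr} to rule out normal functions on covers of $\mathcal A_g$, and Keast and Kerr \cite{KK} extended his method to other locally symmetric varieties by means of Kostant's theorem. Hain \cite{H} classified the normal functions on the moduli spaces of curves with level structure, using Johnson's computation of the abelianized Torelli group. Neither argument applies to $\cM$: its variation is not homogeneous, and we know of no earlier analogue of Johnson's theorem. We shall in fact deduce one (Corollary \ref{johnson}). The work on $\nu_F$ after \cite{CNP} deals with its torsion locus \cite{KT} and its rank \cite{GZ,Fas}. Cycles on low powers of the universal cubic, without base change, are studied in \cite{FLV}.

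We take from Nori the reduction to infinitesimal invariants, and from \cite{CNP} the idea of evaluating them on deformations of rank two. The new step is global. We regard an infinitesimal invariant as a multivalued covariant of the cubic form, and we prove that it has no poles, either along the branch locus or along the discriminant. By Hartogs' theorem its value on a deformation of rank two stays bounded even when the cubic degenerates to a cone. This gives inequalities between weights, and these single out $\lambda=(1^5)$.

The paper is organized as follows. Section \S3 contains the projective geometry of the deformations of rank two. In section \S4 we represent infinitesimal invariants by polynomials and give a criterion for their vanishing. Section \S5 proves the absence of poles and Theorem \ref{main}. The applications are in section \S6.

\section{Notation}

\begin{itemize}
\item The ground field is $\bC$, and $\bP^4$ is the space of lines in $A=\bC^5$.
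\item $E\in\Sym^3A^*$ is a cubic form and $E(x,y,z)$ is its polarization. The smooth cubics form the open set $U\subset\bP^{34}$. Its complement $\Delta$ is an irreducible hypersurface of degree $80$, and $\cM=[U/PGL(A)]$.
\item $q:\Sym^2A\to A^*$ is the linear map $xy\mapsto E(x,y,\cdot)$, and $T=T_E$ is its kernel. We write $q(x)$ for $q(x^2)$. The annihilator $I\subset\Sym^2A^*$ of $T$ is spanned by the partial derivatives of $E$.
\item $H(x)=E(x,\cdot,\cdot):A\to A^*$. The Hessian is the quintic $\det H(x)=0$.
\item $\lambda$ is a partition of $n\geq1$, and $W\subset(A^*\oplus A)^{\otimes n}$ is the corresponding representation of $Sp(A^*\oplus A)$. We have $W=\bigoplus W^k$, where $W^k$ consists of the tensors with $k$ factors in $A^*$. The bottom piece $S=W^0$ is the irreducible representation of $GL(A)$ attached to $\lambda$.
\item $p$ is an integer with $p\ge2$ and $2p>n$. We put
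\[ m=p-1\ge1,\qquad j=2p-n\ge 1 .\]
\end{itemize}
The monodromy group of a dominant family has finite index in $Sp_{10}(\bZ)$ by \cite{B}. In particular $H^0(B,\bH_\lambda)=0$.

\section{Deformations of rank two of cubic threefolds}

We recall Griffiths' description of the infinitesimal variation of Hodge structure (see \cite[vol.~II, Ch.~6]{V}). For smooth $E$, the map
\begin{equation}\label{res}
l\longmapsto \mathrm{Res}\,\frac{l\,\Omega}{E^2},
\end{equation}
where $\Omega$ is the standard homogeneous volume form, identifies $A^*$ with $H^{2,1}(V)=H^{1,0}(JV)$. By duality $A=H^{0,1}(JV)$, and so $W^k$ is the fibre of $\gr_F^k\bH_\lambda$. The abelian Lie algebra $\Sym^2A\subset\mathfrak{sp}(A^*\oplus A)$ maps $W^k$ to $W^{k-1}$. The differential of the period map identifies the tangent space of $\cM$ with $T\subset\Sym^2A$, and the graded Gauss--Manin connection $\theta$ is the action of $T$ on $W$.

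For smooth $E$, the quadratic map $q$ induces a finite morphism $\bP^4\to\bP^{4*}$ of degree $16$, whose ramification divisor is the Hessian. Its fibres are complete intersections of four quadrics. Thus no fibre contains three collinear points, and a general fibre spans $\bP^4$.

\begin{defn}
A \emph{special pair} for $E$ is a pair of independent vectors $x_1,x_2\in A$ with $q(x_1)=q(x_2)$. We then write
\[ x_1=u+v,\quad x_2=u-v,\qquad K=\langle x_1,x_2\rangle,\qquad \xi=x_1^2-x_2^2=4uv\in T .\]
\end{defn}

These $\xi$ are the deformations of rank two studied in \cite[\S3]{CNP}, and $\bP(K)$ is a line of second type. They are parameterized by
\[ X_E=\{(u,v)\in\bP^4\times\bP^4\mid E(u,v,\cdot)=0\}. \]

\begin{lem}\label{integral}
Outside a closed subset of codimension at least two in $\bP^{34}$, the scheme $X_E$ is an integral threefold. If $E$ is smooth and has this property, every six-dimensional space of quadrics $I'\supset I$ maps $\bP^4$ birationally onto a hypersurface of degree $16$ in $\bP^5$.
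\end{lem}

\begin{proof}
The universal $X_E$ is a projective bundle over $\bP^4\times\bP^4$. Hence its restriction $Y\subset\bP^1\times\bP^4\times\bP^4$ to a general pencil is a smooth fourfold. It is cut out by five ample divisors. By the Lefschetz theorem \cite[7.1.1]{La}, the three hyperplane classes are a basis of $H^2(Y,\bZ)$, and the last two stay independent on a general fibre of $Y\to\bP^1$. So the class of a component of a fibre is a positive integral multiple of the class of a whole fibre. All fibres are therefore irreducible and generically reduced, and being complete intersections they are integral. This proves the first assertion.

Let $Q$ be a quadric not in $I$. The Koszul complex shows that the forms of bidegree $(1,1)$ vanishing on $X_E$ are those coming from $I$. So $Q(x_1)-Q(x_2)=4Q(u,v)$ vanishes only on a surface in $X_E$. The corresponding lines do not cover $\bP^4$, and hence $Q$ separates the points of a general fibre of $q$.
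\end{proof}

We also need singular cubics. Let $U^+\subset\Sym^3A^*$ be the open set of those $E$ for which $q:\Sym^2A\to A^*$ is onto and $T_E$ contains a nondegenerate tensor. For fixed independent vectors $x_1,x_2$, let $L$ be the vector space of the cubic forms for which they are a special pair. Complete them to a basis $x_1,\dots,x_5$, with dual coordinates $z_1,\dots,z_5$. In the coordinates $u^*,v^*,z_3,z_4,z_5$, the space $L$ is spanned by the monomials not divisible by $u^*v^*$.

\begin{lem}\label{codim}
The following hold.
\begin{enumerate}
\item[a)] $U^+$ contains all smooth cubics and the general singular one.
\item[b)] $L\setminus U^+$ has codimension at least two in $L$.
\item[c)] A general $E\in L$ is equivalent, under a linear map fixing $x_1$ and $x_2$, to an element of the subspace $L_0\subset L$ of the forms
\begin{equation}\label{slice}
G(z_1,z_2)+3\sum_{k=3}^5(a_kz_1+b_kz_2)z_k^2+C(z_3,z_4,z_5).
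\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For smooth $E$, choose five independent vectors $y_i$ with the same $q(y_i)$. Then $\sum t_iy_i^2$ is a nondegenerate element of $T$ if $\sum t_i=0$ and no $t_i$ vanishes. The singular cubic $E_0=u^{*3}+v^{*3}+z_3z_4z_5$ also lies in $U^+$, since $uv+x_3^2+x_4^2+x_5^2\in T_{E_0}$. This gives a).

A singularity at a point with $z_k\neq0$, $k\geq 3$, imposes five independent conditions on $L$, because $z_k^2A^*\subset L$. So the members of $L$ which are singular somewhere off $\bP(K)$ form an irreducible family. It contains $E_0$, and it is not dense, as $L$ contains a Fermat cubic. A member which is singular on $\bP(K)$ either contains that line, which is two conditions, or is singular at $u$ or at $v$, which is four. This proves b).

If $E(u)E(v)\ne0$, adding linear forms in $z_3,z_4,z_5$ to $u^*$ and $v^*$ removes the monomials $u^{*2}z_k$ and $v^{*2}z_k$. To obtain c) it remains to diagonalize a general pencil of conics.
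\end{proof}

\section{The method of potentials}

In this section $E$ is a fixed smooth cubic form.

\subsection{A polynomial model for $W$}
For a subspace $K\subset A$, let $S_K^r\subset S$ consist of the combinations of tensors with at least $r$ factors in $K$. We write $S^r_x$ when $K=\langle x\rangle$. A basis $x_1,\dots,x_5$ of $A$ decomposes $S$ into weight spaces, indexed by $w=(w_1,\dots,w_5)$ with $w_i\ge0$ and $\sum w_i=n$. Then $S^r_{x_1}$ is the sum of those with $w_1\ge r$, and $S^r_{\langle x_1,x_2\rangle}$ is the sum of those with $w_1+w_2\ge r$.

Every element of $\mathfrak{gl}(A)$ maps $S_K^r$ to $S_K^{r-1}$. Hence, for arcs $g(t)\in GL(A)$ with $g(0)=1$ and $s(t)\in S_K^r$, we have
\begin{equation}\label{moving}
\frac{d^i}{dt^i}\big(g(t)s(t)\big)\Big|_{t=0}\ \in\ g'(0)^is(0)+S_K^{r-i+1}\ \subset\ S_K^{r-i}.
\end{equation}

To $\sigma\in W^k$ we attach the polynomial map
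\[ P_\sigma:\Sym^2A\to S,\qquad P_\sigma(\zeta)=\zeta^k\sigma/k!\,. \]
Its derivative in the direction $\beta\in\Sym^2A$ is $\partial_\beta P_\sigma=P_{\beta\sigma}$.

\begin{lem}\label{model}
The following hold.
\begin{enumerate}
\item[a)] If $\sigma\in W^k$ and $r$ of the tensors $\zeta_1,\dots,\zeta_k\in\Sym^2A$ lie in $\Sym^2K$, then $\zeta_1\cdots\zeta_k\sigma\in S_K^r$.
\item[b)] The map $\sigma\mapsto P_\sigma$ is injective. A homogeneous polynomial map $\Phi:\Sym^2A\to S$ of degree $p$ is of the form $P_\sigma$ if $(\partial_\beta^i\Phi)(x^2)\in S_x^{p-i}$ for all $x$, $\beta$ and $i$.
\item[c)] A nondegenerate $\zeta\in\Sym^2A$ acts injectively on $W^p$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $\Sym^2K$ replaces a factor in $A^*$ by a factor in $K$, which gives a).

For b) we use the standard presentation of $W^*$ as a quotient of a generalized Verma module \cite{Le}. As a module over $\Sym(\Sym^2A)$, the space $W^*$ is generated by $S^*$. The relations are generated by the $GL(A)$-translates of $(x_5^2)^{\lambda_5+1}\otimes s^*$, where $s^*\in S^*$ is a highest weight vector. Dually, $\sigma\mapsto P_\sigma$ is injective, and its image is the annihilator of these relations. Now $s^*$ vanishes on $S_{x_5}^{\lambda_5+1}$, and $p>\lambda_5$. So the hypothesis for $i=p-\lambda_5-1$ shows that $\Phi$ annihilates the relations.

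Finally, a nondegenerate $\zeta$ is the lowering operator of an $\mathfrak{sl}_2$-triple for which $W^p$ has weight $2p-n>0$. This gives c).
\end{proof}

The next result will be used to exclude poles along branch divisors.

\begin{prop}\label{hyperplane}
Let $E$ be as in Lemma \ref{integral} and let $T'\subset T$ be a hyperplane. Then no nonzero element of $W^m$ is killed by $T'$.
\end{prop}

\begin{proof}
Let $\sigma\neq 0$ be killed by $T'$, and let $I'\supset I$ be the annihilator of $T'$. Then $P_\sigma$ is a polynomial on $\Sym^2A/T'=I'^*$. Take a general $y\in I'^*$, so that $P_\sigma(y)\ne0$, and a general line through $[y]$. By Lemma \ref{integral} the line meets the image of $\bP^4$ in $16$ distinct points, which come from $16$ points $x_i$. These form a complete intersection of four quadrics, so they span $\bP^4$. Their monodromy group is the full symmetric group \cite[Ch.~III]{ACGH}, so any five of them are independent.

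Scale the $x_i$ so that the $x_i^2$ have the same image in $I'^*/\langle y\rangle$. Then $x_i^2-x_k^2$ maps to a nonzero multiple of $y$ for $i\neq k$, and Lemma \ref{model} a) gives $P_\sigma(y)\in S^m_{\langle x_i,x_k\rangle}$. Thus, in a basis formed by five of the points, every weight occurring in $P_\sigma(y)$ satisfies $w_i+w_k\ge m$ for all $i\ne k$. Adding these inequalities gives $4n\ge10m$. As $n\le2m+1$, we find $m\le2$.

If $m=1$, at most one $w_i$ vanishes, which contradicts $n\le3$. If $m=2$, then $n=5$ and $w=(1^5)$. So $P_\sigma(y)$ is fixed by the diagonal torus of $SL(A)$ for each of our bases. These tori generate $SL(A)$, because the projection onto $x_6$ along four of $x_1,\dots,x_5$ has all entries of the remaining column nonzero. Hence $\lambda=(1^5)$. But then $P_\sigma(x^2)\in S_x^2=0$ for all $x$, and the nonzero quadric $P_\sigma$ contains a hypersurface of degree $16$. This is impossible.
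\end{proof}

\subsection{The potential of a cocycle}

\begin{defn}
A \emph{cocycle} is a linear map $f:T\to W^m$ such that $\zeta f(\zeta')=\zeta'f(\zeta)$ for all $\zeta,\zeta'\in T$. It is a \emph{coboundary} if $f(\zeta)=\zeta\sigma$ for some $\sigma\in W^p$. A \emph{potential} of $f$ is a homogeneous polynomial map $\Phi:\Sym^2A\to S$ of degree $p$ with $\partial_\zeta\Phi=P_{f(\zeta)}$ for all $\zeta\in T$. We put $\varphi(x)=\Phi(x^2)$.
\end{defn}

Potentials exist by the Poincar\'e lemma. They are unique up to adding $c\circ q$, where $c:A^*\to S$ is a homogeneous polynomial map of degree $p$. For a special pair and $\beta\in\Sym^2A$ we set
\begin{equation}\label{delta}
\delta_i(\beta)=(\partial_\beta^i\Phi)(x_1^2)-(\partial_\beta^i\Phi)(x_2^2)
=\int_0^1P_{\beta^if(\xi)}\big(\tau x_1^2+(1-\tau)x_2^2\big)\,d\tau ,
\end{equation}
and
\[ \delta=\delta_0=\varphi(x_1)-\varphi(x_2),\qquad N_i=S_{x_1}^{p-i}+S_{x_2}^{p-i}. \]
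Lemma \ref{model} a) shows that $\delta\in S_K^m$. If $f(\xi)$ is replaced by $\xi\sigma$, the integral becomes $P_{\beta^i\sigma}(x_1^2)-P_{\beta^i\sigma}(x_2^2)\in N_i$. So $\delta_i(\beta)$ modulo $N_i$ is a linear function of the class of $f(\xi)$ in $W^m/\xi W^p$, with coefficients which are polynomial in $\beta$ and independent of $E$.

\begin{lem}\label{derivative}
Let $x(t)$ be an arc with $x(0)=x$ and $q(x(t))=q(x)+tq(\beta)$. Then
\[ \frac{d^i}{dt^i}\varphi(x(t))\Big|_{t=0}\equiv(\partial_\beta^i\Phi)(x^2)\pmod{S_x^{p-i}}. \]
\end{lem}

\begin{proof}
Write $x(t)^2=x^2+t\beta+\zeta(t)$, with $\zeta(t)\in T$ and $\zeta(0)=0$. Then
\[ \varphi(x(t))-\Phi(x^2+t\beta)=\int_0^1P_{f(\zeta(t))}\big(x^2+t\beta+\tau\zeta(t)\big)\,d\tau .\]
Since $f(\zeta(t))$ is divisible by $t$, in each term of the coefficient of $t^i$ at least $m-(i-1)=p-i$ of the $m$ operators are equal to $x^2$. We conclude by Lemma \ref{model} a).
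\end{proof}

\subsection{A vanishing criterion}

\begin{lem}\label{interpolation}
Suppose that $\delta\in N_0+S_K^h$ for all special pairs. Let $\alpha\le p$ be an integer with $3\alpha>n$ and $4h>3(\alpha-1)+n$. Then the potential can be chosen so that $\varphi(x)\in S_x^\alpha$ for all $x$.
\end{lem}

\begin{proof}
Let $\eta\in A^*$ be general and let $x_1,\dots,x_5$ be a basis with $q(x_i)=\eta$. We define $c\in S$ weight by weight. Given $w$, choose $r$ with $w_r$ minimal, and let the $w$-component of $c$ be that of $\varphi(x_r)$. If $i\neq r$ and $w_i<\alpha$, then $w_r\le w_i<p$ and
\[ w_i+w_r\le w_i+\frac{n-w_i}4<h .\]
By the hypothesis, $\varphi(x_i)$ and $\varphi(x_r)$ then have the same $w$-component. Therefore $\varphi(x_i)-c\in S_{x_i}^\alpha$ for all $i$.

As $3\alpha>n$, we have $S^\alpha_x\cap S^\alpha_{x'}\cap S^\alpha_{x''}=0$ for independent $x,x',x''$. So any three of these five conditions determine $c$. Exchanging one basis vector at a time, we see that $c=c(\eta)$ does not depend on the basis. Thus $\varphi(x)-c(\eta)\in S_x^\alpha$ for every $x$ with $q(x)=\eta$.

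The function $c$ is holomorphic on a Zariski open set and homogeneous of degree $p$. The ramification divisor of $q$ has degree $5$, so all ramification indices are at most $6$. Hence the fibre over a general point of any divisor has at least three points, and these are independent. It follows that $c$ is locally bounded outside codimension two, so it is a polynomial. We replace $\Phi$ by $\Phi-c\circ q$.
\end{proof}

\begin{prop}\label{criterion}
A cocycle $f$ is a coboundary in each of the following cases:
\begin{enumerate}
\item[a)] There is an $h$ with $4h>3m+n$ such that $\delta\in N_0+S_K^h$ for all special pairs.
\item[b)] $n\le2$ and the Hessian of $E$ is reduced.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to find a potential with $\varphi(x)\in S_x^p$ for all $x$. Indeed, (\ref{moving}) and Lemma \ref{derivative} then give $(\partial^i_\beta\Phi)(x^2)\in S_x^{p-i}$ off the Hessian, hence everywhere. By Lemma \ref{model} b) we get $\Phi=P_\sigma$ and $f(\zeta)=\zeta\sigma$. So a) follows from Lemma \ref{interpolation} with $\alpha=p$.

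In case b) we may assume $m\le n$. Lemma \ref{interpolation} with $h=\alpha=m$ gives a potential with $\varphi(x)\in S_x^m$. By Lemma \ref{derivative}, for every $\eta\in A^*$ the derivative of $\varphi$ along the vector $H(x)^{-1}\eta$ is regular in $x$ modulo $S_x^m$. Near a general point $x$ of a component of the Hessian, and for general $\eta$, this vector has a simple pole. Its residue $v$ spans $\ker H(x)$, and it is not proportional to $x$ because $E$ is smooth.

If $m=n$, then $\varphi=0$ or $\lambda=(n)$. In the latter case $\varphi(x)=\psi(x)x^n$, where $\psi$ has degree $n+2\le4$. Regularity forces $\psi$ to vanish on the Hessian, so $\varphi=0$ again.

If $n=2$ and $m=1$, write $\varphi(x)\equiv x\cdot y(x)$ modulo $S_x^2$. Here $y(x)\in A/\langle x\rangle$ has degree $3$, and the product is symmetric or exterior. Regularity gives $v\cdot y=0$ on the Hessian, so $y$ is a multiple of $v$ there. Thus $H(x)y(x)\in A^*/\langle q(x)\rangle$, which has degree $4$, vanishes on a reduced quintic. Dividing by its equation gives a section of the cokernel of $\cO(-3)\to A^*\otimes\cO(-1)$ on $\bP^4$. This bundle has no sections. So $y=0$, that is, $\varphi(x)\in S_x^2=S_x^p$.
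\end{proof}

The Hessian of a general cubic is reduced, since that of the Fermat cubic is.

\section{Infinitesimal invariants}

\subsection{The infinitesimal invariant of a cohomology class}
We use the following facts \cite{Z,S1}. Let $\widehat B$ be a smooth compactification of $B$ with normal crossing boundary, and assume that the local monodromies are unipotent. Let $\cH$ be the canonical extension of $\bH_\lambda\otimes\cO_B$. Then $H^1(B,\bH_\lambda)$ has a functorial mixed Hodge structure with weights at least $n+1$, and $F^pH^1$ is the first hypercohomology group of the complex
\[ F^p\cH\longrightarrow F^{p-1}\cH\otimes\Omega^1_{\widehat B}(\log)\longrightarrow F^{p-2}\cH\otimes\Omega^2_{\widehat B}(\log)\longrightarrow\cdots \]

Pull-back on $H^1$ is injective for the inclusion of a Zariski open set and for a finite \'etale cover. It is also injective for a general linear section of positive dimension, whose fundamental group surjects onto that of $B$. To bound $H^1$ we may thus assume that $B$ has dimension $10$, that the family is embedded in $\bP^4$, and that it has a level three structure, which makes the local monodromies unipotent. We then replace $B$ by $PGL(A)\times B$. After shrinking, we are in the following situation:
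\begin{quote}
$PGL(A)$ acts on $B$, and the family is given by an equivariant \'etale map $B\to U$.
\end{quote}
Let $\overline B$ be the normalization of $\bP^{34}$ in the function field of $B$. We choose $\widehat B\to\overline B$ to be an isomorphism over an open set $B^\circ\supset B$ whose complement has codimension at least two. We shall shrink $B^\circ$ freely, keeping this property.

A class $c\in F^pH^1(B,\bH_\lambda\otimes\bC)$ is represented by a \v Cech cocycle $(s_{ik},\omega_i)$, with
\[ s_{ik}\in F^p\cH,\quad \omega_i\in F^{p-1}\cH\otimes\Omega^1(\log),\quad \nabla\omega_i=0,\quad \omega_k-\omega_i=\nabla s_{ik}. \]
The image $f_i$ of $\omega_i$ in $\gr_F^m\cH\otimes\Omega^1(\log)$ satisfies $\theta\wedge f_i=0$. Its value on a vector tangent to an orbit is killed by $T$, so it vanishes by Proposition \ref{hyperplane}. Hence at each point of $B$ the form $f_i$ is a cocycle $T\to W^m$, well defined up to a coboundary. By Lemma \ref{model} c), the spaces
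\[ \cC_E=\Hom(T_E,W^m)/W^p \]
form a vector bundle on $U^+$. The $f_i$ define a section $\gamma(c)$ of $\cC$ over the cone of equations of the fibres of $B$. This is the \emph{infinitesimal invariant} of $c$. It is linear in $c$, and we view it as a finitely-valued function of $E$.

Since $PGL(A)$ is connected, it fixes $c$, and therefore $\gamma(c)$. Under $g\in GL(A)$ the form (\ref{res}) pulls back to $\det g$ times the form attached to $l\circ g$ and $E\circ g$. So the natural action of $g^{-1}$ is multiplied by $(\det g)^{2m-n}$ on $W^m$ and by $(\det g)^{-2}$ on $T$. Consequently, if $f$ represents a value of $\gamma(c)$ at $E$, then
\begin{equation}\label{equivariance}
\zeta\longmapsto(\det g)^j\,g^{-1}f(g\zeta)
\end{equation}
represents a value at $E\circ g$.

\subsection{Absence of poles}
We first check that the description of \S3 remains valid along the discriminant.

\begin{lem}\label{nodal}
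At a general point $E$ of $\Delta$, the forms (\ref{res}) give a frame of the canonical extension $\cE$ of the Hodge bundle $H^{1,0}$. Moreover, $\theta$ induces an isomorphism from the fibre of $T_{\bP^{34}}(-\log\Delta)/\mathfrak{sl}(A)$ onto $T_E$.
\end{lem}

\begin{proof}
Near the node the family is $Q=\varepsilon$, where $Q$ is a nondegenerate quadratic form in four variables. The periods of the residue of a form with a simple pole on $Q=\varepsilon$ have the shape $\psi_0+\psi_1\varepsilon\log\varepsilon$, with $\psi_0,\psi_1$ holomorphic. A double pole amounts to one differentiation in $\varepsilon$. So the periods of (\ref{res}) are $O(|\log\varepsilon|)$, and (\ref{res}) defines an inclusion $\cE_0=A^*\otimes\cO(2)\subset\cE$.

We work on the complement of a subset of codimension two in $\bP^{34}$. The values of $\theta$ on logarithmic vector fields are regular quadratic forms on $\cE$. Restricting them to $\cE_0$ gives a map
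\[ T_{\bP^{34}}(-\log\Delta)/(\mathfrak{sl}(A)\otimes\cO)\longrightarrow
\ker\big(\Sym^2A\otimes\cO(-4)\xrightarrow{\ q\ }A^*\otimes\cO(-3)\big). \]
A general nodal cubic has finite stabilizer \cite{A}, so both sides are vector bundles of rank $10$. Their degrees are $35-80=-45$ and $-60+15=-45$. The map is an isomorphism off $\Delta$, and therefore also along $\Delta$.

If $\cE_0\ne\cE$, a nonzero element of the fibre of $\cE_0$ maps to zero in the fibre of $\cE$. It then lies in the kernel of every element of $T_E$, contrary to Lemma \ref{codim} a).
\end{proof}

\begin{prop}\label{regular}
The following hold.
\begin{enumerate}
\item[a)] The section $\gamma(c)$ extends regularly to the part of the cone over $\overline B$ lying above $U^+$.
\item[b)] If $\gamma(c)=0$, then $c\in F^{p+1}H^1$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that $f=f_i$ is a regular section of $\Hom(T,W^m)$ at the general point of every divisor $D\subset\overline B\setminus B$. Since $\overline B$ is normal, this implies a).

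If $D$ lies over $\Delta$, the logarithmic tangent bundle and the canonical extension near $D$ are pulled back from $\bP^{34}$. The claim then follows from Lemma \ref{nodal}.

Otherwise, a general point of the image of $D$ is a smooth cubic to which Lemma \ref{integral} applies. Choose coordinates $t_0,\dots,t_{33}$ on $\bP^{34}$ in which this image is $t_0=0$. Write $f=\sum\sigma_k\,dt_k$ on the cover. The $\sigma_k$ with $k>0$ are holomorphic, and $\sigma_0$ is meromorphic. The equation $\theta\wedge f=0$ gives
\[ \theta(\partial_k)\sigma_0=\theta(\partial_0)\sigma_k\qquad(k>0). \]
If $\sigma_0$ had a pole along $D$, its leading coefficient would be killed by all $\theta(\partial_k)$ with $k>0$. These span at least a hyperplane of $T$, which contradicts Proposition \ref{hyperplane}. The claim is proved.

Suppose now that $\gamma(c)=0$. The map $W^p\to\Hom(T_E,W^m)$ is injective for every $E\in U^+$, so the claim gives $f_i=\theta\rho_i$ with $\rho_i$ regular on $B^\circ$. Changing the \v Cech cocycle by a coboundary, we arrange that $\omega_i\in F^p\cH\otimes\Omega^1(\log)$ on $B^\circ$. The same injectivity then gives $s_{ik}\in F^{p+1}\cH$.

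A general complete intersection curve $C\subset\overline B$ lies in $B^\circ$, so the restriction of $c$ to $C\cap B$ belongs to $F^{p+1}$. Restriction to $C\cap B$ is an injective morphism of mixed Hodge structures, and b) follows by strictness.
\end{proof}

\subsection{Evaluation on special pairs}
Consider a finitely-valued analytic function, defined on a dense Zariski open subset of a vector space. We call it \emph{integral} if it is bounded near every point of the vector space. Equivalently, it satisfies a monic equation with entire coefficients. It is enough to check boundedness outside a subvariety of codimension two, by the extension theorems of Riemann and Hartogs applied to the symmetric functions of its values.

Fix a basis $x_1,\dots,x_5$ and the spaces $L_0\subset L$ of Lemma \ref{codim}. Let $E$ run over $L\cap U^+$ and let $f$ run over the values of $\gamma(c)$ at $E$. By Proposition \ref{regular} a) and Lemma \ref{codim} b),
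\begin{equation}\label{bounded}
f(\xi)\in W^m/\xi W^p\quad\text{is integral on }L,\text{ and hence on }L_0 .
\end{equation}
In particular, the weight components $\delta_w$ of $\delta$ with $w_1,w_2\le m$ are well defined and integral on $L_0$.

For $k\in\{3,4,5\}$, the substitution $z_k\mapsto tz_k$ multiplies the coefficients $a_k,b_k$ in (\ref{slice}) by $t^2$. By (\ref{equivariance}) it multiplies $\delta_w$ by $t^{j-w_k}$. The cubic form has a limit in $L_0$ as $t\to0$. We therefore have the following principle:
\begin{equation}\label{principle}
\text{an integral function on $L_0$ which is multiplied by $t^d$, $d<0$, is zero.}
\end{equation}

Suppose that the $\delta_w$ are not all zero. Let $h$ be the least value of $w_1+w_2$ among the nonzero ones, and let $\delta^h$ be the sum of the $\delta_w$ with $w_1+w_2=h$. Then $h\ge m$. By Lemma \ref{codim} c), equivariance and continuity,
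\begin{equation}\label{h}
\delta\in N_0+S_K^h
\end{equation}
for every smooth $E$, every value of $\gamma(c)$ and every special pair.

Fix $k\in\{3,4,5\}$. For $r=1,2$, let $e_r\in\mathfrak{gl}(A)$ send $x_r$ to $x_k$ and kill the other basis vectors.

\begin{lem}\label{divisible}
Let $w_1+w_2=h$ and $w_1,w_2\le m$. Then $e_1^i\delta_w/a_k^i$ is integral on $L_0$ for $i\le m-w_2$, and $e_2^i\delta_w/b_k^i$ is integral for $i\le m-w_1$.
\end{lem}

\begin{proof}
Take a general $E\in L_0$ and a cocycle representing a value of $\gamma(c)$ at $E$. We keep them fixed and move the special pair, by requiring
\[ q(x_r(t))=q(x_r)+2tz_k\qquad(r=1,2). \]
By (\ref{slice}) we have $q(x_1x_k)=a_kz_k$ and $q(x_2x_k)=b_kz_k$. So $x_1'(0)=x_k/a_k$ and $x_2'(0)=x_k/b_k$. Let $g(t)$ send $x_r$ to $x_r(t)$ for $r=1,2$ and fix $x_3,x_4,x_5$. Then $g'(0)=e_1/a_k+e_2/b_k$.

By (\ref{h}), the difference $\varphi(x_1(t))-\varphi(x_2(t))$ lies in $g(t)(N_0+S_K^h)$. We compute its $i$-th derivative once by (\ref{moving}) and once by Lemma \ref{derivative}. In the quotient $Q_i=S/(N_i+S_K^{h-i+1})$ this gives
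\[ D_i:=\Big(\frac{e_1}{a_k}+\frac{e_2}{b_k}\Big)^i\delta^h=\delta_i(\beta), \]
for any $\beta$ with $q(\beta)=2z_k$. We can take $\beta=2x_1x_k/a_k$ or $\beta=2x_2x_k/b_k$. By (\ref{delta}) and (\ref{bounded}), $D_i$ is locally bounded outside $\{a_k=b_k=0\}$, so it is integral.

The operators $e_1,e_2$ commute and map $Q_l$ to $Q_{l+1}$. Hence in $Q_i$ we have
\[ \frac{e_1^i\delta^h}{a_k^i}=\sum_{l=0}^i\binom il\Big(-\frac{e_2}{b_k}\Big)^lD_{i-l}. \]
The left side is locally bounded where $a_k\ne0$ and the right side where $b_k\ne0$. So both are integral. The summands $e_1^i\delta_w$ of $e_1^i\delta^h$ have distinct weights, and the weight space containing $e_1^i\delta_w$ injects into $Q_i$ when $w_2\le m-i$. This proves the first assertion, and the second is symmetric.
\end{proof}

\begin{prop}\label{vanishing}
If $(\lambda,p)\ne((1^5),3)$, then $\gamma(c)=0$.
\end{prop}

\begin{proof}
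By Proposition \ref{criterion} we may assume that $n\ge3$, that the $\delta_w$ are not all zero, and that $4h\le3m+n$. We show that this forces $\lambda=(1^5)$ and $p=3$.

Choose $\delta_w\ne0$ with $w_1+w_2=h$, and put $s=w_3+w_4+w_5$. Then $s=n-h\ge3(h-m)$. For $k\in\{3,4,5\}$ set
\[ i_1=\max\{0,\min(w_1-w_k,\,m-w_2)\},\qquad i_2=\max\{0,\min(w_2-w_k,\,m-w_1)\}. \]
By the representation theory of $\mathfrak{sl}_2$, the operator $e_r^{i_r}$ is injective on the weight space of $w$. So Lemma \ref{divisible} shows that $\delta_w/a_k^{i_1}$ and $\delta_w/b_k^{i_2}$ are integral. Then $\delta_w/(a_k^{i_1}b_k^{i_2})$ is locally bounded outside codimension two, hence integral, and (\ref{principle}) gives
\begin{equation}\label{ineq}
j-w_k\ge2(i_1+i_2).
\end{equation}
If $w_k\ge h-m$, then $i_r=\max(0,w_r-w_k)$. Since $j=2m+2-h-s$, in this case (\ref{ineq}) reads
\begin{equation}\label{ineq2}
2\ \ge\ 2(h-m)+(s-w_k)+|w_1-w_k|+|w_2-w_k| .
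\end{equation}

\noindent{\it First case: $h>m$.} The largest of $w_3,w_4,w_5$ is at least $s/3\ge h-m$, so (\ref{ineq2}) applies to it. We get $h=m+1$ and, up to the order of the last three entries, $w=(s,s,s,0,0)$ with $s\ge3$. Thus $m=2s-1$ and $j=s$. For an index $k$ with $w_k=0$ we have $i_1=i_2=s-1$. Then (\ref{ineq}) says that $s\ge4(s-1)$, which is false.

\noindent{\it Second case: $h=m$.} We apply (\ref{ineq2}) to the smallest $w_k$, for which $s-w_k\ge2w_k$. So $w_k\le1$. If $w_k=0$, then (\ref{ineq2}) gives $n\le2$, which we have excluded. If $w_k=1$, it gives $w=(1^5)$, so that $m=2$, $p=3$ and $j=1$.

Lemma \ref{divisible} now shows that $e_1\delta_w/a_k$ and $e_2\delta_w/b_k$ are integral, for each $k\in\{3,4,5\}$. They are multiplied by $t^{-2}$, so they vanish by (\ref{principle}). A vector of weight zero for $\mathfrak{sl}_2$ which is killed by a root vector is invariant. Hence $\delta_w$ is invariant under the groups $SL(\langle x_r,x_k\rangle)$ with $r\le2<k$. These generate $SL(A)$, and therefore $\lambda=(1^5)$.
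\end{proof}

In the remaining case $S=\bigwedge^5A$ is a line and $N_0=0$, so $\delta$ is a scalar.

\begin{prop}\label{formula}
Let $\lambda=(1^5)$ and $p=3$. There is a constant $\kappa(c)$ such that
\[ \delta=\kappa(c)\,E(u)E(v) \]
for all values of $\gamma(c)$ and all special pairs. If $\kappa(c)=0$, then $\gamma(c)=0$.
\end{prop}

\begin{proof}
On $W\subset\bigwedge^5(A^*\oplus A)$ the operator $x^2$ is contraction with $x$ followed by exterior product with $x$. Its square is zero, so (\ref{delta}) gives $\delta=\frac16(x_1^2)(x_2^2)f(4uv)$. The operator $(x_1^2)(x_2^2)$ is quadratic in $x_1\wedge x_2=-2u\wedge v$. So $\delta$ has bidegree $(3,3)$ in $(u,v)$, and $\kappa=\delta/(E(u)E(v))$ does not change when $u$ and $v$ are rescaled.

Normalize $u$ and $v$ by $E(u)=E(v)=1$. By (\ref{equivariance}) with $j=1$, the scalar $\delta$ is invariant under $GL(A)$. So we may move the pair to our fixed one, and $\delta$ stays constant when $z_3,z_4,z_5$ are multiplied by $t$. As $t\to0$ the cubic tends to $u^{*3}+v^{*3}$. Thus $\kappa$ is a root of the monic equation of $\delta$ at this point of $L$, and it takes only finitely many values. As $B$ and the general $X_E$ are irreducible, $\kappa$ is constant. The last assertion is Proposition \ref{criterion} a).
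\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $p\ge2$ and $2p>n$. By Propositions \ref{regular} b) and \ref{vanishing}, we have $\gr_F^pH^1(B,\bH_\lambda)=0$ unless $\lambda=(1^5)$ and $p=3$. In that case $\kappa$ is a linear form on $F^3$ whose kernel lies in $F^4$, so $\dim\gr_F^3H^1\le1$.

The Hodge types $(a,b)$ of $H^1(B,\bH_\lambda)$ are symmetric in $a$ and $b$, and satisfy $a+b\ge n+1$. If $n\ge2$, then $p=\max(a,b)$ satisfies $p\ge2$ and $2p>n$. This proves a). For $\lambda=(1^5)$ it shows that only the type $(3,3)$ occurs, at most once. For $n=1$ it leaves only the type $(1,1)$, which is c).

It remains to see that the class of $\nu_F$ is nonzero. For an integral variation $\bL$ of negative weight, the group $NF(B,\bL)$ of admissible normal functions fits into an exact sequence (see \cite{H,S2})
\begin{equation}\label{sequence}
0\to \mathrm{Ext}^1_{MHS}(\bZ,H^0(B,\bL))\to NF(B,\bL)\to\Hom_{MHS}(\bZ,H^1(B,\bL)).
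\end{equation}
In our case $H^0(B,\bL)=0$. The function $\nu_F$ comes from algebraic cycles, so it is admissible, and it is not torsion by \cite[Theorem 1.1]{CNP}. This proves b). \qed

\begin{rem}
It follows that $\kappa\ne0$ for the Fano normal function. For a special pair we have $E(x_1)^2-E(x_2)^2=4E(u)E(v)$, so $\varphi-\frac\kappa4E^2$ is constant on the fibres of $q$. Thus the infinitesimal invariant of $\nu_F$ is, up to a constant, \emph{the square of the equation of $V$}, modulo cubic polynomials in the partial derivatives. This is parallel to \cite{CP}, where the invariant of the Ceresa cycle in genus three is identified with the equation of the plane quartic. It also agrees with the computation in \cite[\S5]{CNP}, since $E(u)E(v)\neq0$ exactly when the line $\bP(K)$ is transverse to $V$.
\end{rem}

\section{Normal functions, cycles and the Torelli group}

\begin{proof}[Proof of Theorem \ref{nf}]
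By (\ref{sequence}), $NF(B,\bL)$ embeds in the group of Hodge classes of the finitely generated group $H^1(B,\bL)$. The statement for dominant families therefore follows from Theorem \ref{main}. Normal functions on $\cM$ inject into those on $U$, and $\nu_F$ is defined on $\cM$. So it only remains to check that $H^1(U,\bH)=0$.

Let $\mathcal V\subset U\times\bP^4$ be the universal cubic. By Theorem \ref{main} c) and the degeneration of the Leray spectral sequence, $H^1(U,\bH)(-1)$ is a subquotient of $H^4(\mathcal V,\bQ)$ which is pure of weight four. The closure of $\mathcal V$ is a projective bundle over $\bP^4$. So the weight four part of $H^4(\mathcal V,\bQ)$ is spanned by monomials in the two hyperplane classes. The class coming from $\bP^{34}$ is torsion on $U$. For the other class $\eta$, the relative tangent bundle has rank three and rational Chern class $(1+\eta)^5/(1+3\eta)$, which gives $11\eta^4=0$. Hence the weight four part vanishes.
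\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Decompose the variation $H^{2r-1}(Y,\bQ(r))$ as $\bigoplus_\lambda M_\lambda\otimes\bH_\lambda(r_\lambda)$, where the $M_\lambda$ are constant multiplicity spaces and each summand has weight $-1$. Only partitions of odd numbers occur.

The pairs formed by a cubic threefold and a homologically trivial cycle on a power of its intermediate Jacobian belong to countably many families with smooth irreducible base. If $V$ is very general, every such family containing $V$ is dominant. By Theorem \ref{nf}, the rational Abel--Jacobi class of any homologically trivial cycle on $Y$ then lies in
\[ \big(M_{(1)}\otimes JV\big)\ \oplus\ \big(M_{(1^5)}\otimes\nu_F(V)\big). \]

For very general $V$ the Hodge group of $JV$ is $Sp_{10}$, and $\nu_F(V)$ has infinite order. The fibre of $\bH_\lambda$ is then an irreducible Hodge structure of level $n$. So the classes of algebraically trivial cycles lie in the first summand. By the invariant theory of $Sp_{10}$, all Hodge classes on the powers of $JV$ are polynomials in divisor classes. Hence every element of $M_{(1)}$ or $M_{(1^5)}$ is induced by an algebraic correspondence from $JV$ to $Y$, which can be chosen to kill the other Lefschetz components. Applying these correspondences to algebraically trivial divisors gives the whole first summand, and applying them to $F-F^-$ gives the whole second one. So the image of the Griffiths group is isomorphic to $M_{(1^5)}$.

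Finally, $P^5(JV)$ occurs exactly once in $H^*(JV)$, in degree five.
\end{proof}

For instance, if $V$ is very general and $C\subset JV$ is any curve, the primitive Abel--Jacobi invariant of $C-C^-$ is torsion.

We end with the group-theoretic content of Theorem \ref{main}. Let $\Pi$ be the orbifold fundamental group of $\cM$, and let $H_\lambda$ be the fibre of $\bH_\lambda$. The kernel of $\Pi\to Sp_{10}(\bZ)$ is the Torelli group of cubic threefolds.

\begin{cor}\label{johnson}
Let $\Pi'\subset\Pi$ be any subgroup of finite index. Let $\Gamma$ be its image in $Sp_{10}(\bZ)$ and let $\mathcal T$ be its intersection with the Torelli group. For $\lambda\ne0,(1)$ we have
\[ \Hom_\Gamma\big(H_1(\mathcal T,\bQ),H_\lambda\big)\cong H^1(\Pi',H_\lambda)\cong
\begin{cases}\bQ&\text{if }\lambda=(1^5),\\ 0&\text{otherwise.}\end{cases} \]
\end{cor}

\begin{proof}
The map $\pi_1(U)\to\Pi$ is onto with finite kernel. So $H^1(\Pi',H_\lambda)=H^1(B,\bH_\lambda)$ for the corresponding finite cover $B$ of $U$, and Theorem \ref{main} applies. The first isomorphism comes from the five-term exact sequence, since $H^1(\Gamma,H_\lambda)=H^2(\Gamma,H_\lambda)=0$ by Borel's vanishing theorem (see \cite{T}).
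\end{proof}

Thus the monodromy of $\nu_F$ plays for cubic threefolds the part of the Johnson homomorphism, with $P^5(JV)$ in place of the primitive third cohomology of a Jacobian.

\end{document}
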